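\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\e}{\mathsf e}
\newcommand{\hG}{\widehat G}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Bethe subalgebras via dimer models]{Bethe subalgebras for toric Calabi--Yau threefolds via dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a commutative polynomial subalgebra in the shuffle algebra of every consistent dimer model, and thus for every toric Calabi--Yau threefold. It has an infinite tower of generators for all but two lattice points of the Newton polygon. Its degree one part is spanned by the Goncharov--Kenyon Hamiltonians. The generators come from transfer matrices of $U_q(\widehat{\ssl}_2)$.
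\end{abstract}

\maketitle

\section*{Introduction}

A toric Calabi--Yau threefold is encoded by a lattice polygon $\Delta$, and $\Delta$ is the Newton polygon of a \emph{dimer model} $G$, a bipartite graph on the torus. The quiver dual to $G$ has a shuffle algebra, which realizes the trigonometric version of the quiver Yangian of~\cite{LY}, see~\cite{N}. For $\CC^3$, a large commutative subalgebra of this shuffle algebra was found in~\cite{FHHSY}. Feigin and Tsymbaliuk~\cite{FT} treated $\CC^2/\ZZ_k\times\CC$ and identified their subalgebras $\A(\overline s)$ with the Bethe subalgebras of $U_q(\widehat{\gl}_k)$. Feigin, Jimbo and Mukhin~\cite{FJM} constructed analogous subalgebras for $\gl_{k|l}$ with $k\ne l$; see also~\cite{GN} for matrix shuffle algebras.

In all these cases $\Delta$ has no interior lattice points. Once it has one, the threefold contains a compact divisor and the quiver is \emph{chiral}, that is, not symmetric. For such quivers Galakhov, Li and Yamazaki~\cite{GLY} found obstructions to the usual $R$-matrices, and to our knowledge no analogue of $\A(\overline s)$ has been constructed.

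We construct one for every polygon. To each lattice point $m\in\Delta$ and each $N\geq1$ we attach a shuffle element $Q_{m,N}$ of degree $(N,\ldots,N)$. These elements commute, and they are algebraically independent once two points $m$ are omitted (Theorem~\ref{main}). At the corners of $\Delta$ they are products of resultants. The elements $Q_{m,1}$ are the coefficients of the Kasteleyn determinant of $G$. Thus the Hamiltonians of the cluster integrable system of Goncharov and Kenyon~\cite{GK} also commute with respect to the shuffle product.

We use no $R$-matrix for the chiral quiver. Instead, we embed $G$ into a square grid adapted to $m$. The algebra $U_q(\widehat{\ssl}_2)$ appears in the shuffle algebra of the grid, and its transfer matrices give \emph{central} elements of a subalgebra defined by degree bounds.

Our algebra is the counterpart of $\A(\overline s)$ at $\overline s=(1,\ldots,1)$, and we do not construct a deformation in $\overline s$. If $N\geq2$ and $m$ is not a corner, then the construction of $Q_{m,N}$ involves choices. We do not prove that the result is independent of them.

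The sections have the following content:

$\bullet$ Section 1 fixes the notation for dimer models, shuffle algebras and $U_q(\widehat{\ssl}_2)$.

$\bullet$ Section 2 states the main theorem and deduces it from a theorem on square grids.

$\bullet$ Section 3 proves the latter by means of domino shuffling and transfer matrices.

$\bullet$ Section 4 contains two examples.

\section{Basic definitions and constructions}

\subsection{Dimer models}

Let $\Gamma\subset\RR^2$ be a lattice. A \emph{dimer model} is a finite bipartite graph $G\subset\RR^2/\Gamma$ whose faces are discs and in which every edge belongs to a perfect matching. Let $\widetilde G\subset\RR^2$ be its preimage. We orient the edges from black to white, and write $l(e)$, $r(e)$ for the faces of $\widetilde G$ to the left and to the right of $e$. They are distinct, as $G$ has no bridges. The arrows $l(e)\to r(e)$ form an oriented cycle around each vertex.

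Fix a lift of each vertex and each face of $G$, and lift each edge $e$ at its black end. Its white end is then the chosen lift translated by some $\gamma(e)\in\Gamma$. The \emph{class} of a perfect matching is $[P]:=\sum_{e\in P}\gamma(e)$. The \emph{Newton polygon} $\Delta$ is the convex hull of all classes. About \emph{consistent} dimer models we need only the following facts.

\begin{thm}[\cite{IU}]\label{IU}
(a) Up to translation, every convex lattice polygon is the Newton polygon of a consistent dimer model.

\noindent
(b) If $G$ is consistent, then each corner $m$ of $\Delta$ is the class of a unique perfect matching.

\noindent
(c) If, moreover, the lattice points of $\Delta$ other than $m$ are not collinear, then their convex hull is the Newton polygon of a consistent dimer model obtained from $G$ by deleting edges.
\end{thm}

\subsection{Shuffle algebra of a dimer model}

Let $\FF$ be an algebraic closure of the fraction field of the group algebra $\bigoplus_{\gamma\in\Gamma}\CC t^\gamma$. The sign $\doteq$ means equality up to a factor in $\FF^*$. To each face $i$ of $\widetilde G$ we attach a set $x_i$ of $N$ variables, subject to $x_{i+\gamma}=t^\gamma x_i$. All functions are symmetric in each $x_i$. Put $R(x,y):=\prod_{\xi\in x,\eta\in y}(\xi-\eta)$ and
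\begin{equation}\label{product}
(F\star F')(x):=\sum_{x=x'\sqcup x''}F(x')F'(x'')\,
\frac{\prod_eR(x'_{l(e)},x''_{r(e)})}{\prod_iR(x'_i,x''_i)}.
\end{equation}
The sum is over the $\Gamma$-equivariant splittings of the appropriate sizes. Products over edges and faces are always taken over the chosen lifts.

A point $x$ with coordinates in $\FF^*$ is \emph{simple} if each $x_i$ consists of distinct numbers. A \emph{link} at $x$ is a pair $(e,\xi)$ with $\xi\in x_{l(e)}\cap x_{r(e)}$. A \emph{wheel} at $x$ is a pair $(v,\xi)$ with $\xi\in x_i$ for all faces $i$ around the vertex $v$. Both are taken modulo $\Gamma$. We identify a link with the difference of the two variables that take the value $\xi$. A set $C$ of links is a \emph{cover} if for every wheel $(v,\xi)$ it contains a link $(e,\xi)$ with $v\in e$. Let $\lambda^C$ be the product of the links in $C$.

\begin{defn}
Let $S_N(G)$ be the space of Laurent polynomials $F$ which at every simple point $x$ admit an expansion over covers
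\begin{equation}\label{wheel}
F=\sum\nolimits_Cg_C\lambda^C,\qquad g_C\ \text{regular at}\ x.
\end{equation}
Let $\A_N(G)\subset S_N(G)$ consist of the polynomials of degree at most $N(k_i-1)$ in each variable of $x_i$, where $2k_i$ is the number of sides of the face $i$.
\end{defn}

The space $S(G):=\bigoplus_NS_N(G)$ is $\star$-closed. Indeed, in each summand of~\eqref{product} a wheel lies in $x'$, or lies in $x''$, or has a link going from $x'$ to $x''$. This argument also applies when $|x_i|$ depends on $i$. A degree count shows that $\A(G):=\bigoplus_N\A_N(G)$ is a subalgebra.

Condition~\eqref{wheel} is a form of the wheel conditions that behaves well under deletion of edges. It compares with the usual form as follows.

\begin{thm}[\cite{N}]\label{negut}
Let $G$ be isoradial, for example a square grid. A Laurent polynomial that vanishes at every point having a wheel is a linear combination of $\star$-products of monomials in one variable.
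\end{thm}

For such $G$, therefore, \eqref{wheel} is equivalent to vanishing on wheels, and $S(G)$ is the sum of the components of degrees $(N,\ldots,N)$ of the shuffle algebra of~\cite{N}.

If a graded map satisfies $\pi(F\star F')=c^{NN'}\pi(F)\star\pi(F')$ with $c\in\FF^*$, then rescaling it by $c^{-N(N-1)/2}$ in degree $N$ gives a homomorphism. We do this tacitly.

\subsection{Perfect matchings and the Kasteleyn determinant}\label{kasteleyn}

A perfect matching $P$ gives elements
$$E_{P,N}:=\prod_{e\in P}R(x_{l(e)},x_{r(e)})\in S_N(G).$$
The model with two vertices and three edges corresponds to $\CC^3$. For it, $E_{P,N}$ is the element $K_N$ of~\cite[Section 1.6]{FT} in a different normalization.

\begin{thm}[\cite{FHHSY}]\label{small}
For the model of $\CC^3$ and a fixed $P$, the elements $E_{P,N}$, $N\geq1$, commute and are algebraically independent.
\end{thm}

For $N=1$, define the Kasteleyn matrix and the Hamiltonians $H_m$ by
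$$K(\mu)_{\mathsf{bw}}:=\sum_{e:\,\mathsf b\to\mathsf w}(x_{l(e)}-x_{r(e)})\mu^{\gamma(e)},\qquad
\det K(\mu)=\sum_mH_m\mu^m.$$
Edge weights of this form occur in~\cite{KLRR}. We have $H_m=\sum_{[P]=m}\pm E_{P,1}$. The coefficient matrix of $x_i$ in $K(\mu)$ factors through the $k_i\times k_i$ signed adjacency matrix of the boundary of $i$, whose rows sum to zero. Its rank is less than $k_i$, so $H_m\in\A_1(G)$. The row sums of $K(1)$ and the column sums of $K(t^{-1})$ vanish, whence
\begin{equation}\label{relations}
\sum\nolimits_mH_m=\sum\nolimits_mt^{-m}H_m=0.
\end{equation}

\subsection{Transfer matrices of $U_q(\widehat{\ssl}_2)$}

Let $q\in\FF$ be transcendental over $\CC$. Let $U_q$ be the positive half of $U_q(\widehat{\ssl}_2)$, generated by $\e_0,\e_1$ with the Serre relations, which have degrees $(3,1)$ and $(1,3)$. For $f$ of degree $(d_0,d_1)$ put $h_j(f):=2d_j-2d_{1-j}$. We call the degree \emph{diagonal} if $d_0=d_1$, and denote by $U_q^\delta$ the sum of the diagonal components. There are operators with $\partial^\infty_j\e_k=\partial^0_j\e_k=\delta_{jk}$ and
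\begin{equation}\label{leibniz}
\partial_j^\infty(fg)=\partial_j^\infty(f)g+q^{h_j(f)}f\partial_j^\infty(g),\qquad
\partial_j^0(fg)=q^{h_j(g)}\partial_j^0(f)g+f\partial_j^0(g).
\end{equation}
For a word $w=j_1\ldots j_k$, let $\e_w:=\e_{j_1}\cdots\e_{j_k}$ and let $u[w]$ be the constant term of $\partial^\infty_{j_k}\cdots\partial^\infty_{j_1}u$. By~\cite[1.2, 33.1]{L}, the pairing $(u,\e_w):=u[w]$ is well defined and nondegenerate, and
$$(\partial_j^\infty u)[w]=u[jw],\qquad(\partial_j^0u)[w]=u[wj].$$
We call $u\in U_q^\delta$ \emph{cyclic} if $u[ww']=u[w'w]$ for all words $w,w'$. Let $V$ be the two-dimensional $U_q(\widehat{\ssl}_2)$-module in which $\e_0,\e_1$ act by the off-diagonal matrix units. The coefficients of its transfer matrix are the cyclic elements $T_N$ of degree $(N,N)$ given by $T_N[w]=\tr_V(\e_w)$.

\begin{lem}\label{sl2}
(a) Each $T_N$ commutes with all cyclic elements.

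\noindent
(b) Let $I\subset U_q^\delta$ be the ideal spanned by the products $uu'$ in which $u$ has degree $(d_0,d_1)$ with $d_1>d_0$. Then the $T_N$, $N\geq1$, generate $U_q^\delta/I$.
\end{lem}

\begin{proof}
(a) Let $u$ be cyclic and homogeneous. Expanding by~\eqref{leibniz}, and using that both degrees are diagonal, we find that $(T_Nu)[w]$ and $(uT_N)[w]$ are the values of $\tr_V\otimes(u,\cdot)$ on the ordered products
$$\prod\nolimits_s(\e_{j_s}\otimes1+K_{j_s}\otimes\e_{j_s})\quad\text{and}\quad
\prod\nolimits_s(\e_{j_s}\otimes1+K_{j_s}^{-1}\otimes\e_{j_s}),$$
where $K_j$ are the Cartan generators. These products are conjugate in the completion of $\operatorname{End}V\otimes U_q$ by the quasi-$R$-matrix~\cite[Theorem 4.1.2]{L}. The functional is a trace, so the two values agree.

(b) The algebra $U_q$ has an orthogonal PBW basis~\cite{D,BCP}. In its monomials the root vectors of degrees $(k,k+1)$ come first, then the Drinfeld generators $\mathsf h_k$ of degrees $(k,k)$, then the root vectors of degrees $(k+1,k)$. Every diagonal monomial is a product of the $\mathsf h_k$ or lies in $I$. The two eigenvalues of $\mathsf h_N$ in $V$ are nonzero and have ratio $-q^{\pm2N}$. Hence the coefficient $\tr_V(\mathsf h_N)/(\mathsf h_N,\mathsf h_N)$ of $\mathsf h_N$ in $T_N$ is nonzero, and we conclude by induction on $N$.
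\end{proof}

\section{Subalgebras $\B(G)$}

\subsection{Key constructions}

We use two operations on dimer models.

$\circ$ A \emph{contraction} merges a two-valent vertex $v$ with its neighbors $v_1,v_2$. If $i,i'$ are the faces at $v$, we send $F$ to $F/R(x_i,x_{i'})$.

$\circ$ A \emph{deletion} removes an edge $e$, provided that the result is a dimer model. We specialize $F$ at $x_{l(e)}=x_{r(e)}$.

A composition $G\to G'$ of these is a \emph{reduction}. Perfect matchings of $G'$ lift to $G$, and we identify their classes accordingly.

\begin{lem}\label{reduction}
A reduction gives a homomorphism $\pi:S(G)\to S(G')$. It satisfies $\pi(H_m)\doteq H_m$, and $\pi(E_{P,N})\doteq E_{P,N}$ for perfect matchings $P$ of $G'$. It maps $\A(G)$ to $\A(G')$ if at each contraction the faces $i,i'$ are distinct modulo $\Gamma$.
\end{lem}

\begin{proof}
Consider a contraction. A factor of $R(x_i,x_{i'})$ that vanishes at a simple point gives a wheel $(v,\xi)$ and is proportional to both of its links. Hence it divides every $\lambda^C$. Remove one of these two links from $C$. If $\xi$ gives a wheel at the merged vertex, then $C$ still contains a link at that vertex or the second link at $v$. The latter is a linear combination of the other links at $v_1$. So the quotient lies in $S(G')$. Multiplicativity holds because the two edges at $v$ contribute to~\eqref{product} the mixed factors of $R(x_i,x_{i'})$.

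A deletion preserves~\eqref{wheel}, since the terms involving a link on $e$ vanish. In~\eqref{product} the factor of $e$ forces $x'_{l(e)}=x'_{r(e)}$, and then cancels one denominator.

On $K(\mu)$, a contraction adds two rows or columns and splits off the factor $x_i-x_{i'}$. The remaining claims are immediate.
\end{proof}

For a perfect matching $P$, let $G/P$ be the directed graph obtained by shrinking the edges of $P$. It is strongly connected, and its directed cycles are the $P$-alternating cycles. A subgraph $D\subset G/P$ is \emph{admissible} if it is strongly connected and its faces are discs. Its preimage $G_D\subset G$ is then a dimer model.

\begin{lem}\label{coherence}
(a) For every admissible $D$ there is a reduction $G\to G_D$.

\noindent
(b) Suppose that $P$ survives a reduction. Then the union $D\subset G/P$ of the surviving directed cycles is admissible. Up to a scalar, the map $F\mapsto\pi(F)/E_{P,N}$ depends only on $D$.
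\end{lem}

\begin{proof}
A strongly connected graph is obtained from any strongly connected subgraph by successively attaching directed paths, called ears. In $G$, an ear is a path of $2k+1$ edges whose $k$ even-numbered edges lie in $P$. Its removal consists of $k$ contractions and one deletion. This proves (a).

Contractions change neither the directed cycles, nor the faces, nor $F/E_{P,N}$. The union of the surviving cycles stays strongly connected, and a deletion lowers its first Betti number by one, so it removes one ear. Thus $\pi(F)/E_{P,N}$ is the iterated specialization of $F/E_{P,N}$ along a sequence of ears.

Take a general point $x$ at which $x_i$ is constant on each face of $\widetilde G_D$. Its links lie on the edges outside $G_D$, and its wheels lie at the vertices outside $G_D$. The links on the edges of $P$ form a cover $M$. We claim that
\begin{equation}\label{leading}
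\text{the iterated specialization of }\lambda^C/\lambda^M\text{ equals }\delta_{C,M}.
\end{equation}
Fix $\xi$ and consider the first ear removed. Its links with value $\xi$ agree up to sign. To cover its $2k$ inner vertices, $C$ must contain at least $k$ of these links, with equality only if they are the links of $M$. So the specialization vanishes unless $C$ and $M$ agree on this ear. In that case the same argument applies to the next ear. By~\eqref{leading}, the iterated specialization of $F/\lambda^M$ is $g_M(x)$ for any sequence of ears. Since $E_{P,N}/\lambda^M$ is invertible at $x$, part (b) follows.
\end{proof}

A \emph{square grid} $\hG$ has faces $ia+kb$, $i,k\in\ZZ$, where $a$ points to the right and $b$ points up. We require that $\Gamma$ be generated by $La$ and $\ell a+2b$ with $L,\ell$ even, and that it contain no nonzero vector with $|i|,|k|\leq4$. The \emph{level} of a face is $k\bmod2$, and its \emph{parity} is that of $i+k$. The letter $o$ denotes odd faces. We color the vertices so that the arrows are
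$$o\to o\pm b,\qquad o\pm a\to o.$$
Deleting the edges between $o$ and $o+a$ gives a hexagonal grid $\hG^+$. Deleting those between $o$ and $o-a$ gives a hexagonal grid $\hG^-$.

The top and bottom sides of the odd faces of level $0$ form a perfect matching $P_*$. The graph $\hG/P_*$ is a grid whose rows are directed alternately to the left and to the right. Any two vertically adjacent vertices are joined by one upward and one downward edge. The subgraph $\hG^-/P_*$ consists of the rows and the downward edges.

The following theorem is proved in Section 3.

\begin{thm}\label{center}
The algebra $\A(\hG)$ has central elements $\widehat Q_N\in\A_N(\hG)$, $N\geq1$, with $\widehat Q_1=H_{[P_*]}$ and the following property. If $D\subset\hG^-/P_*$ is admissible and omits at least one horizontal edge, then the reduction to $\hG_D$ satisfies $\pi(\widehat Q_N)\doteq E_{P_*,N}$.
\end{thm}

\subsection{Main result}

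\begin{thm}\label{main}
Let $G$ be a consistent dimer model. Let $m_1,m_2,m_3$ be the vertices of a lattice triangle of minimal area in $\Delta$. There are elements $Q_{m,N}\in S_N(G)$, for $m\in\Delta\cap\Gamma$ and $N\geq1$, such that:

\noindent
(a) All $Q_{m,N}$ commute with each other.

\noindent
(b) $Q_{m,1}\doteq H_m$.

\noindent
(c) If $m=[P]$ is a corner of $\Delta$, then $Q_{m,N}\doteq E_{P,N}$.

\noindent
(d) The $Q_{m,N}$ with $m\neq m_1,m_2$ freely generate a polynomial algebra $\B(G)$.
\end{thm}

By~\eqref{relations}, the algebra $\B(G)$ contains every $H_m$. The proof has three steps. We first embed an arbitrary dimer model into a square grid. Then we obtain the $Q_{m,N}$ from a tower of such grids. Finally, we prove their independence by a triangularity argument.

\begin{lem}\label{embedding}
Let $G$ be any dimer model, $P$ a perfect matching, and $D\subset G/P$ an admissible subgraph. Suppose that a linear function $\phi:\Gamma\to\ZZ$ is negative on all directed cycles of $D$. Then there is a reduction $\hG\to G$ from a square grid, under which $P$ lifts to $P_*$ and the directed cycles of $D$ lift to $\hG^-/P_*$.
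\end{lem}

\begin{proof}
The incoming edges at each vertex of $G/P$ are consecutive. After inverse contractions, we may therefore assume that all vertices of $G/P$ have valence at most three.

The assumption on cycles gives a potential, that is, a function $h$ on the vertices of $\widetilde D$ which strictly decreases along edges and satisfies $h(v+\gamma)=h(v)+\phi(\gamma)$. Call an angle of a face of $D$ extremal if its two edges are both incoming or both outgoing. A trivalent vertex has one extremal angle and a two-valent vertex has none. Each face has at least two, at the maximum and the minimum of $h$. By Euler's formula there are twice as many trivalent vertices as faces. Hence each face is bounded by exactly two directed paths. So $h$ extends over the faces without critical points and defines a fibration of the torus over a circle. This fibration is isotopic to the linear one. We may thus regard $\phi$ as the height, with all edges of $D$ descending.

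Approximating edges by staircases, redraw $G/P$ with horizontal and vertical segments so that $D$ has no upward segments. We can also arrange that each trivalent vertex lies inside a downward segment, its third edge being horizontal.

Choose a positively oriented basis $\gamma_1,\gamma_2$ of $\Gamma$ with $\gamma_1$ long and pointing almost exactly to the right. Put $a=\gamma_1/L$ and $b=(\gamma_2-\ell a)/2$, where $L$ is large and $\ell$ makes $b$ almost vertical. The mesh of this grid is arbitrarily small. Move each vertical segment to a nearby column of $\hG/P_*$, and each horizontal segment to a nearby row of the same direction. This realizes a subdivision of $G/P$ as an admissible subgraph of $\hG/P_*$. It remains to apply Lemma~\ref{coherence}(a) and to contract.
\end{proof}

By Theorem~\ref{IU}(c), we can number the lattice points $m_1,\ldots,m_n$ of $\Delta$ and find consistent models $G_3\subset\cdots\subset G_n=G$ with the same vertices. Here the Newton polygon of $G_j$ has the lattice points $m_1,\ldots,m_j$, and $m_j$ is one of its corners. Put $G_1=G_2=G_3$. Let $P_j$ be the unique perfect matching of $G_j$ of class $m_j$.

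\begin{lem}\label{tower}
There are elements $Q_{m,N}$ satisfying (a)--(c) such that the reduction $G\to G_j$ sends $Q_{m_j,N}$ to a nonzero multiple of $E_{P_j,N}$.
\end{lem}

\begin{proof}
Put $D_j=G/P_j$ if $m_j$ is a corner of $\Delta$, and $D_j=G_j/P_j$ otherwise. Flipping $P_j$ along a directed cycle of $D_j$ gives another perfect matching. By Theorem~\ref{IU}(b), some linear function is negative on all these cycles.

Put $\hG_0=G$. For $j=1,\ldots,n$, apply Lemma~\ref{embedding} to $\hG_{j-1}$ and the lifts of $P_j$ and $D_j$. We obtain square grids and reductions
$$\hG_n\to\cdots\to\hG_1\to G.$$
Define $Q_{m_j,N}$ as the image in $S(G)$ of the element $\widehat Q_N\in\A(\hG_j)$.

For $k>j\geq1$, the reduction maps $\A(\hG_k)$ to $\A(\hG_j)$. Indeed, the two faces at a contracted vertex end up in faces of $\hG_j$ which coincide or share a vertex, so they cannot differ by a nonzero element of $\Gamma$. Hence the central elements of $\A(\hG_j)$ commute with each other and with the images of all later ones. This proves (a), and (b) follows from Lemma~\ref{reduction}.

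The lift of $D_j$ lies in $\hG_j^-/P_*$. It cannot contain both rows, as these are cycles of opposite classes. Lemma~\ref{coherence}(b) and Theorem~\ref{center} now give (c) and the last assertion.
\end{proof}

\begin{lem}
The elements of Lemma~\ref{tower} satisfy (d).
\end{lem}

\begin{proof}
We use a combinatorial form of King's stability~\cite{K}. Give the edges of $G$ generic positive weights $c(e)$, those in $G_j\setminus G_{j-1}$ being much larger than those in $G_{j-1}$. For $j\geq3$, consider the lower convex hull of the points $([P],\sum_{e\in P}c(e))$ with $P\subset G_j$. Choose a two-dimensional face having a vertex over $m_j$. It remains a lower face when all $P\subset G$ are allowed.

By genericity, the matchings on this face span a two-dimensional face of the matching polytope. Their union has first Betti number two and carries two independent homology classes. So it consists of a set $M_j$ of isolated edges and a dimer model $\tau_j$ with one face, which contracts to the model of $\CC^3$. We have $P_j\subset\tau_j\cup M_j\subset G_j$.

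By linear programming duality, we can subtract from $c(e)$ a linear function of $\gamma(e)$ and a function of each endpoint of $e$, so as to obtain weights $c_j\geq0$ vanishing exactly on $\tau_j\cup M_j$. The subtracted terms have zero integral around each face $i$ of $G$. Therefore
$$\theta_i:=\sum\nolimits_{l(e)=i}c_j(e)-\sum\nolimits_{r(e)=i}c_j(e)$$
does not depend on $j$. Clearly $\sum_i\theta_i=0$.

Write $x_i=\{x_{i,1},\ldots,x_{i,N}\}$. Assign a type $j(\alpha)\in\{3,\ldots,n\}$ to each index $\alpha$, and let $\nu_j$ be the number of indices of type $j$. Take a general point $x$ at which $x_{i,\alpha}$ is constant on each face of $\widetilde\tau_{j(\alpha)}$. The links with index $\alpha$ on the edges of $M_{j(\alpha)}$, for all $\alpha$, form a cover $M$. Define $\Lambda_\nu(F):=g_M(x)$. This rational function of $N$ parameters is well defined by~\eqref{leading}, applied to each index separately.

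Let us compute $\Lambda_\nu(F\star F')$. A summand of~\eqref{product} contains all the links from $x'$ to $x''$, so it contributes only if they lie in $M$. For such a summand put $U_\alpha=\{i\mid x_{i,\alpha}\in x_i'\}$. Then
$$\sum\nolimits_{i\in U_\alpha}\theta_i=-\sum\nolimits_{l(e)\notin U_\alpha,\,r(e)\in U_\alpha}c_{j(\alpha)}(e)\leq0.$$
These numbers add up to zero, so each of them vanishes. The edges of positive weight connect all faces of $G$, because $\tau_{j(\alpha)}$ has one face. Hence each $U_\alpha$ is empty or contains all faces. Thus $\Lambda_\nu(F\star F')$ is a sum, over the splittings of the indices, of $\Lambda_{\nu'}(F)\Lambda_{\nu''}(F')$ times nonzero factors independent of $F,F'$.

Order the vectors $\nu$ lexicographically, starting from $\nu_n$. If all types are at most $j$, then $\Lambda_\nu(Q_{m_j,N})\doteq\Lambda_\nu(E_{P_j,N})$. This vanishes if some type $k$ is less than $j$, since $P_j\not\subset\tau_k\cup M_k$.

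Consider a monomial $B=B_3\star\cdots\star B_n$, where $B_j$ is a monomial of degree $d_j$ in the $Q_{m_j,N}$. It follows that $\Lambda_\nu(B)=0$ for $\nu<d$. Moreover, up to a nonzero factor depending only on $d$, the function $\Lambda_d(B)$ is the tensor product of the reductions of the $B_j$ to $\tau_j$. These tensor products are linearly independent by Theorem~\ref{small}. Given a homogeneous linear relation among monomials, we apply $\Lambda_d$ for the smallest $d$ occurring in it and obtain a contradiction.
\end{proof}

This proves Theorem~\ref{main}, given Theorem~\ref{center}.

\section{Bethe algebra realization on a square grid}

Fix a square grid $\hG$ and choose $q$ with $q^2=t^{La}$. By Theorem~\ref{negut}, a Laurent polynomial lies in $S(\hG)$ exactly when it vanishes whenever the four faces around a vertex share a value.

\subsection{Restriction to the hexagonal grids}

We allow any degree $(d_0,d_1)$, meaning $d_k$ variables in each face of level $k$. We represent $F$ by
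$$f=F/E,\qquad E:=\prod\nolimits_oR(x_o,x_{o+b}).$$
In degree $(N,N)$, we call $f$ \emph{regular at $0$} if $F$ is a polynomial, and \emph{regular at $\infty$} if $F$ has degree at most $N$ in each variable. The algebra $\A(\hG)$ is defined by these two conditions.

For the functions $f$, the kernel of~\eqref{product} becomes, up to a constant, the expression
\begin{equation}\label{omega}
\omega(x',x'')=\prod_o\frac{\rho(x'_{o-a},x''_o)\,\rho(x'_{o+a},x''_o)\,\rho(x'_o,x''_{o-b})}
{\rho(x'_o,x''_o)\,\rho(x'_{o+a},x''_{o+a})\,\rho(x'_{o+b},x''_o)}
\end{equation}
with $\rho=R$. From now on we use instead $\rho(x,y):=\prod_{\xi\in x,\eta\in y}(1-\eta/\xi)$. Let $X_p$ be the product of the variables in $x_p$, and put $Y_k:=\prod X_{o-a}/X_o$, the product being over the odd faces of level $k$. Up to a constant, the ratio of the two kernels is
\begin{equation}\label{twist}
\prod\nolimits_kY_k(x')^{d''_k-d''_{1-k}}.
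\end{equation}
In particular, the product in diagonal degrees is unchanged.

Define $\res f$ as the collection of the specializations
\begin{equation}\label{res}
x_o=y_o\sqcup z_o,\qquad x_p=y_{p-a}\sqcup z_{p+a}\quad(p\text{ even}),
\end{equation}
for all sizes of $y,z$ that are constant along each level. Thus $y$ and $z$ are the face variables of $\hG^+$ and $\hG^-$. This map resembles the fusion homomorphism of~\cite{FJM}. On the variables $y$ alone, the kernel is
$$\omega^+(y',y'')=\prod_o\frac{\rho(y'_{o-2a},y''_o)\,\rho(y'_{o+a+b},y''_o)}{\rho(y'_o,y''_o)\,\rho(y'_{o-a+b},y''_o)}.$$

Let $A^+$ be the space of functions $F/\prod_oR(y_o,y_{o-a+b})$ of all degrees $(d_0,d_1)$, where the polynomial $F$ satisfies two conditions:

$\circ$ It has degree at most $2d_{1-k}$ in each variable of level $k$.

$\circ$ It vanishes whenever $y_o$, $y_{o+2a}$ and one of $y_{o+a\pm b}$ share a value.

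\noindent
This is an algebra for the kernel $\omega^+$, which is finite at $0$ and $\infty$ in each variable. Define $\omega^-$ and $A^-$ by replacing $y,a$ with $z,-a$.

\begin{lem}\label{hom}
The map $\res$ takes the product with kernel $\omega$ to the product with kernel $\omega^+\omega^-$. It maps $\A(\hG)$ to $A^+\otimes A^-$.
\end{lem}

\begin{proof}
In~\eqref{res} each variable occupies one odd and one even face. If it belongs to $x'$ in the even face and to $x''$ in the odd face, then~\eqref{omega} vanishes. The odd and the even faces of a level contain equally many elements of $x'$, so the opposite situation cannot occur either. Hence only splittings of $y$ and $z$ contribute, and their sizes are constant along each level. Substitution into~\eqref{omega} gives $\omega(y',z'')=\omega(z',y'')=1$. This proves the first claim.

The mixed factors of $E$ are $R(y_o,z_{o+a+b})$ and $R(z_o,y_{o-a+b})$. Each of their zeros gives a wheel, so they divide the specialization of $F$. The degree bounds and the vanishing conditions are inherited from $F$.
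\end{proof}

\subsection{Domino shuffling}

The next operator is modeled on domino shuffling~\cite{EKLP}. For $f\in S_N(\hG)$ put
$$\Phi f:=\sum f|_{x_o=I_o}\prod_o\frac{R(x_o,I_o)\,R(J_o,x_{o-b})}{R(J_o,I_o)\,R(x_o,x_{o-b})}.$$
The sum is over the splittings $x_{o-a}\sqcup x_{o+a}=I_o\sqcup J_o$ into $N$-element sets, for all odd faces at once. We say that the odd faces are \emph{updated}. For any such splittings,
\begin{equation}\label{interpolation}
(\Phi f)|_{x_o=J_o}=f|_{x_o=I_o}.
\end{equation}

\begin{lem}\label{shuffle}
The function $\Phi f$ lies in the space $S_N(\hG)$ with the two parities exchanged. Its numerator is a polynomial of degree at most $N$ in each updated variable. The map $\Phi$ preserves regularity at $0$, preserves regularity at $\infty$, and is injective on $\A_N(\hG)$.
\end{lem}

\begin{proof}
The new denominator is $\prod_oR(x_o,x_{o-b})$. Up to a scalar, the new numerator is $F^\sharp/\Pi$, where $\Pi=\prod_oR(x_{o-a}\sqcup x_{o+a},x_{o+b})$ and
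$$F^\sharp=\sum F|_{x_o=I_o}\prod_o\frac{R(x_o,I_o)\,R(J_o,x_{o-b})\,R(J_o,x_{o+b})}{R(J_o,I_o)}.$$
By symmetry $F^\sharp$ is a Laurent polynomial, and it is a polynomial if $F$ is.

Consider a vertex with even faces $p,p'$ and odd faces $o,o'$, where $o,p$ lie in one row and $o',p'$ in the other. It contributes the factor $R(x_p,x_{p'})$ to $\Pi$. Take a general point with $\xi\in x_p\cap x_{p'}$. If $\xi\in J_o$ or $\xi\in J_{o'}$, then the summand has a vanishing resultant. Otherwise $F$ is evaluated on a wheel. So $\Pi$ divides $F^\sharp$. If moreover $\xi\in x_o\cap x_{o'}$, then each of $o,o'$ contributes a vanishing resultant to every summand. Thus $F^\sharp$ vanishes to second order, and $F^\sharp/\Pi$ vanishes on the wheel.

The claim about the updated variables is clear. Suppose that $f$ is regular at $\infty$, and take a variable of an even face. Its own face and each of the four adjacent faces contribute at most $N$ to its degree in $F^\sharp$, while its degree in $\Pi$ is $4N$. Hence $\Phi f$ is regular at $\infty$.

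A symmetric polynomial in $N$ variables, of degree at most $N$ in each, is determined by its values on the $N$-element subsets of a $2N$-element set. Injectivity therefore follows from~\eqref{interpolation}.
\end{proof}

We iterate $\Phi$, updating the two parities in turn. The next proof is a variant of the Gordon filtration argument of~\cite{FHHSY,FT}.

\begin{prop}\label{strings}
(a) The map $\res$ is injective on $\A(\hG)$.

\noindent
(b) Let $f^0,f^\infty\in S_N(\hG)$ be regular at $0$ and at $\infty$, respectively. Suppose that $\res f^0=\res f^\infty=\Theta$, and that $\Theta$ is invariant under separate rescalings of $y$ and $z$. Then $\Theta\in\res\A_N(\hG)$.
\end{prop}

\begin{proof}
A \emph{string} is a finite horizontal interval of faces. A \emph{configuration} $\Sigma$ is a $\Gamma$-invariant multiset of strings covering each face $N$ times. Assign parameters to the strings equivariantly, with one free parameter for each orbit. Let $f|_\Sigma$ be the specialization in which $x_p$ consists of the parameters of the strings through $p$. It is well defined, since $E$ only couples different levels.

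At each step, let every vertical edge jump over the updated face adjacent to it. Each edge then moves with constant velocity $\pm a$. A string moves with its two ends, so it is shrinking, growing or rigid. It disappears when it consists of a single face that is being updated. If no string disappears, then $\Sigma$ turns into a configuration $\Sigma'$, and the old and the new $x_o$ together form $x_{o-a}\sqcup x_{o+a}$. By~\eqref{interpolation},
\begin{equation}\label{transport}
(\Phi f)|_{\Sigma'}=f|_\Sigma.
\end{equation}
Every $\Sigma'$ without one-face strings on the faces just updated arises in this way.

Fix a multiple $s_0$ of $L$ with $s_0\geq NL$. We claim that $\res f=0$ implies $\Phi^{s_0}f=0$ for all $f\in S_N(\hG)$. Call a configuration at time $s\leq s_0$ \emph{viable} if it reaches time $s_0$ without losing a string. We show by induction on $s$ that $(\Phi^sf)|_\Sigma=0$ for viable $\Sigma$. This suffices, because at time $s_0$ the configuration of one-face strings is viable.

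Let $s=0$. Strings have length at most $NL$, so a viable $\Sigma$ has no shrinking strings. At each vertical edge, the numbers of left ends and of right ends are equal. Hence there are no growing strings either. The strings moving right are unions of pairs $\{o,o+a\}$, and those moving left are unions of pairs $\{o-a,o\}$. So $f|_\Sigma$ is a specialization of $\res f$.

For $s>0$ we use a second induction, on the number of one-face strings on the faces just updated. If there are none, apply~\eqref{transport}. Otherwise let such a face $o$ carry $k\geq1$ of them, and let $\xi$ be the parameter of one. The numerator of $(\Phi^sf)|_\Sigma$ is a polynomial of degree at most $N$ in $\xi$. Consider the strings of three kinds: those whose last face is $o-a$, those whose first face is $o+a$, and those containing both $o\pm a$. Their number is $2N-(N-k)>N$, and their parameters are distinct.

Set $\xi$ equal to one of these parameters. For the first two kinds, this attaches $o$ to the string. For the third kind, we get a specialization of the configuration in which the two strings are replaced by one ending at $o$ and one starting at $o$. Each new string has an end moving outwards, so the new configuration is viable. It has fewer one-face strings on the faces just updated. Thus the polynomial has more than $N$ roots, which proves the claim.

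Part (a) now follows from Lemma~\ref{shuffle}. In (b), the element $\Phi^{s_0}f^0=\Phi^{s_0}f^\infty$ is regular at both $0$ and $\infty$. By~\eqref{transport}, its restriction is obtained from $\Theta$ by translating $y$ and $z$ by $\pm s_0a\in\Gamma$. These translations are rescalings.
\end{proof}

\subsection{Structure of the algebras $A^\pm$}

Let $\e_j\in A^\pm$ be the function $1$ with one variable in each face of level $j$ and no other variables. Let $\partial_j^0$ set one variable in each face of level $j$ equal to $0$, and let $\partial_j^\infty$ set it equal to $\infty$. Both are zero if $d_j=0$.

\begin{lem}\label{derivations}
(a) These operators preserve $A^\pm$ and satisfy~\eqref{leibniz} with $q^{\pm1}$ in place of $q$. Each $\partial_j^0$ commutes with each $\partial_k^\infty$.

\noindent
(b) If $d_j$ is large enough in terms of $d_{1-j}$, then $\partial_j^\infty$ and $\partial_j^0$ are injective in degree $(d_0,d_1)$.
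\end{lem}

\begin{proof}
By symmetry it suffices to treat $A^+$, and one of the points $0,\infty$ in each statement.

(a) Let $\eta$ be a variable of level $1-j$. Give the chosen variables of the two faces below it a common value $\xi$, and those of the two faces above it a common value $\xi'$. Then $F$ becomes divisible by $(\eta-\xi)(\eta-\xi')$. At $\xi=\xi'=0$ this cancels the factor $\eta^2$ that appears in the denominator. Hence $\partial_j^0$ preserves $A^+$. Substitutions of $0$ and of $\infty$ commute, since making both creates no pole.

Now send variables $\xi_o$ of level $j$ to $\infty$ in $f\star g$, with fixed ratios. If $\xi_{o-2a}\in y'$ and $\xi_o\in y''$ for some $o$, then $\omega^+\to0$. If all $\xi_o$ lie in $y'$, then their factors in $\omega^+$ tend to $1$. If all lie in $y''$, then their factors telescope to $(t^{La})^{d'_j-d'_{1-j}}=q^{h_j(f)}$.

(b) Put $s=d_{1-j}$ and treat the variables of level $1-j$ as generic constants. Let $W$ be the space of polynomials in one variable of degree at most $2s$. The numerator $F$ is a linear functional on the forms of multidegree $(d_j,\ldots,d_j)$ on $\prod_o\mathbb P(W)$, with one factor for each face of level $j$. Denote the points of this product by $(g_o)$.

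The vanishing conditions say that $F$ annihilates the multiples of the forms $g_o(\eta)g_{o+2a}(\eta)$ for $\eta\in y_{o+a\pm b}$. If $\partial_j^\infty f=0$, then $F$ also annihilates the multiples of the product of the coefficients of degree $2s$. These forms have no common zero. Indeed, the first family forces on average $2s$ distinct roots on each $g_o$, so that all $g_o$ have degree exactly $2s$. By the Nullstellensatz, $F=0$ for large $d_j$.
\end{proof}

\begin{prop}\label{factorization}
Let $Z^\pm\subset A^\pm$ be the joint kernel of $\partial_0^\infty,\partial_1^\infty$. It is concentrated in diagonal degrees, and multiplication gives an isomorphism of algebras $U_{q^{\pm1}}\otimes Z^\pm\simeq A^\pm$. All four operators $\partial$ act on the first factor.
\end{prop}

\begin{proof}
We treat $A=A^+$. Let $B\subset A$ be a graded subspace stable under the four operators and under left and right multiplication by $\e_0,\e_1$. We first show:
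\begin{equation}\label{diagonal}
\text{the joint kernel }Z_B\text{ of }\partial_0^\infty,\partial_1^\infty\text{ on }A/B\text{ has only diagonal degrees.}
\end{equation}
Put $\mathcal E_jf:=f\e_j-q^{h_j(f)}\e_jf$. Both $\mathcal E_j$ and $\partial_j^0$ preserve $Z_B$, and~\eqref{leibniz} gives
$$\partial_j^0\mathcal E_j-q^2\mathcal E_j\partial_j^0=1-q^{2h_j}.$$
After rescaling, this is an action of $U_q(\ssl_2)$.

The operator $\partial_j^\infty$ is surjective on $B$, since it is locally nilpotent and $\partial_j^\infty(\e_jf)=f+q^2\e_j\partial_j^\infty f$. So each class in $Z_B$ has a representative in $\ker\partial_j^\infty$. This kernel is $\mathcal E_j$-stable, and $\mathcal E_j$ is locally nilpotent on it by Lemma~\ref{derivations}(b). Thus $Z_B$ is integrable, and its set of degrees is invariant under both reflections $d_j\mapsto2d_{1-j}-d_j$. An invariant subset of $\ZZ_{\geq0}^2$ is diagonal, which proves~\eqref{diagonal}. By symmetry, the same holds for $\partial_0^0,\partial_1^0$.

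Take $B=0$. For degree reasons $\mathcal E_j$ and $\partial_j^0$ vanish on $Z=Z^+$, so $Z$ commutes with $\e_j$. The Serre polynomials in $\e_0,\e_1$ lie in $Z$ and have nondiagonal degree, so they vanish. We obtain a homomorphism $U_q\otimes Z\to A$ compatible with the four operators. It is injective because the pairing on $U_q$ is nondegenerate.

Now let $B$ be its image. Suppose that $f\notin B$ is homogeneous of minimal total degree. By~\eqref{diagonal} its degree is diagonal. Let $\mathcal D$ be a Serre polynomial in $\partial_0^\infty,\partial_1^\infty$; it kills $B$. Then $\partial_j^0\mathcal Df=\mathcal D\partial_j^0f=0$ for both $j$. As the degree of $\mathcal Df$ is not diagonal, $\mathcal Df=0$. Hence the whole Serre ideal in $\partial_0^\infty,\partial_1^\infty$ kills $f$.

Each nonempty word in these operators sends $f$ to $B$, and we can take the component in $1\otimes Z$. By nondegeneracy, some $f'\in B$ has the same components. Then $\partial_j^\infty(f-f')=0$ for both $j$, so $f-f'\in Z$. This contradicts $f\notin B$.
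\end{proof}

\subsection{Transfer matrices as central elements}

Suppose that $\res f\in A^+\otimes A^-$, and that $f$ is regular at $\epsilon\in\{0,\infty\}$. Then $\Theta=\res f$ satisfies
\begin{equation}\label{gluing}
(\partial_j^\epsilon\otimes1)\Theta=(1\otimes\partial_j^\epsilon)\Theta\qquad(j=0,1).
\end{equation}
Indeed, both sides are obtained from $f$ by setting one variable in each face of level $j$ equal to $\epsilon$.

For $\Theta\in U_q\otimes U_{q^{-1}}$, let $u(\Theta)$ be its component in $1\otimes U_{q^{-1}}$. Write $\overline w$ for the reversed word. Moving one letter at a time, we get from~\eqref{gluing}
\begin{equation}\label{words}
\Theta[w,w']=u(\Theta)[\overline ww']\ \ (\epsilon=\infty),\qquad
\Theta[w,w']=u(\Theta)[w'\overline w]\ \ (\epsilon=0).
\end{equation}

\begin{prop}\label{transfer}
There is a unique $\widehat T_N\in\A_N(\hG)$ with $\res\widehat T_N\in U_q\otimes U_{q^{-1}}$ and $u(\res\widehat T_N)=T_N$. It is central in $\A(\hG)$.
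\end{prop}

\begin{proof}
Let $w=j_1\ldots j_{2N}$ have degree $(N,N)$. For each letter $j_s$, take the function $1$ with one variable in each face of level $j_s$, and multiply these by~\eqref{product}. The result is a polynomial in $S_N(\hG)$. By~\eqref{twist}, its quotient by $E$ is proportional to a product
$$Y_{j_1}^{n_1}\star\cdots\star Y_{j_{2N}}^{n_{2N}}\qquad(n_s\in\ZZ)$$
for the kernel $\omega$. This product is thus regular at $0$. Repeating the construction in the inverse variables replaces~\eqref{twist} by $\prod_kY_k(x'')^{d'_k-d'_{1-k}}$. It gives another product of the same form, which is regular at $\infty$.

We have $\res Y_j^n=q^{-2n}\e_j\otimes1+1\otimes\e_j$. Hence both products restrict to elements of $U_q\otimes U_{q^{-1}}$ with $u=\e_w$. Taking linear combinations, we obtain $f^0$ and $f^\infty$, regular at $0$ and at $\infty$, whose restrictions have $u=T_N$. Since $T_N$ is cyclic, \eqref{words} shows that $\res f^0=\res f^\infty$. Proposition~\ref{strings}(b) now gives $\widehat T_N$. Uniqueness follows from~\eqref{words} and Proposition~\ref{strings}(a).

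Let $f\in\A(\hG)$. By Proposition~\ref{factorization}, $\res f=\sum_s\Theta_s\otimes\zeta_s$, where $\Theta_s\in U_q\otimes U_{q^{-1}}$ and $\{\zeta_s\}$ is a homogeneous basis of $Z^+\otimes Z^-$. Each $\Theta_s$ satisfies~\eqref{gluing} for both values of $\epsilon$, so $u(\Theta_s)$ is cyclic. The coefficients of $\res[\widehat T_N,f]$ are the commutators $[\res\widehat T_N,\Theta_s]$. They also satisfy~\eqref{gluing}, and their components $u$ are $[T_N,u(\Theta_s)]=0$ by Lemma~\ref{sl2}(a). So they vanish by~\eqref{words}, and $[\widehat T_N,f]=0$ by Proposition~\ref{strings}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{center}]
The component of $\res$ without variables $y$ is the reduction $\hG\to\hG^-$. The preceding proof shows that $U^\delta_{q^{-1}}\subset S(\hG^-)$, and that $\widehat T_N$ reduces to $T_N$.

In $A^-$ the elements $\e_0^N$ and $\e_1^N$ are nonzero constants. Hence the formula for $\omega^-$ gives $\e_0^N\e_1^N\doteq E_{P_*,N}/E$ on $\hG^-$. By Lemma~\ref{sl2}(b), some polynomial in $T_1,\ldots,T_N$ is congruent to $\e_0^N\e_1^N$ modulo $I$. Let $\widehat Q_N$ be the same polynomial in $\widehat T_1,\ldots,\widehat T_N$. It is central.

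Let $e$ be a horizontal edge of $\hG^-/P_*$ omitted by $D$. The graph remains strongly connected without $e$, since the other row is intact and each vertex of the broken row is joined to it in both directions. By Lemma~\ref{coherence}, we may compute the reduction to $\hG_D$ by passing to $\hG^-$ and deleting $e$ first.

The faces $l(e)$ and $r(e)$ have levels $1$ and $0$. In a product $uu'\in I$ as in Lemma~\ref{sl2}(b), we therefore have
$$|x'_{l(e)}|+|x''_{r(e)}|=d_1+N-d_0>N.$$
So the factor of $e$ vanishes in every summand when $x_{l(e)}=x_{r(e)}$. Thus the reduction kills $I$, and $\pi(\widehat Q_N)\doteq E_{P_*,N}$.

It remains to identify $\widehat Q_1$. All vertical edges of $\hG^\pm$ point the same way, so a perfect matching of $\hG^\pm$ of class $[P_*]$ uses none of them. There are two such matchings, and they give multiples of $\e_0\e_1$ and $\e_1\e_0$. The components of $\res H_{[P_*]}$ that involve both $y$ and $z$ are constants. Hence $\res H_{[P_*]}$ is a nonzero element of $U_q\otimes U_{q^{-1}}$. Its component $u$ is cyclic of degree $(1,1)$, and so is a multiple of $T_1$. By uniqueness $H_{[P_*]}\doteq\widehat T_1\doteq\widehat Q_1$, and we rescale $\widehat Q_1$.
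\end{proof}

\section{Examples}

\subsection{$\CC^2/\ZZ_k\times\CC$ case}

Here $\Delta$ has vertices $(0,0)$, $(k,0)$, $(0,1)$, and $S(G)$ consists of the numerators of the elements of degrees $(N,\ldots,N)$ in the big shuffle algebra of~\cite{FT}. The matrix $K(\mu)$ is cyclic bidiagonal, and the $H_m$ span the same space as the products $\prod_{i\in\ZZ/k}(x_i-\nu x_{i+1})$, $\nu\in\FF$. These are the numerators of the generators $F_1^\nu(1,\ldots,1)$ of~\cite{FT}. The algebra $\B(G)$ has $k$ generators in each degree, as does $\A(\overline s)$ for generic $\overline s$.

\subsection{Local $\mathbb P^2$ case}

This is the smallest chiral example. There are three faces $i\in\ZZ/3$ and three arrows $i\to i+1$. After rescaling the variables, the arrows carry parameters with $q_1q_2q_3=1$. Theorem~\ref{main} implies that the elements
$$\prod_{i\in\ZZ/3}\ \prod_{\alpha,\beta=1}^N(x_{i,\alpha}-q_kx_{i+1,\beta})\qquad(k=1,2,3,\ N\geq1)$$
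commute with each other. They also commute with $\sum_i\prod_k(x_i-q_kx_{i+1})$, the Hamiltonian of the interior point of $\Delta$.

\end{document}
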